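\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\mcal}{\mathcal}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ch}{\operatorname{ch}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{The Finiteness Range for Reduced Real Algebraic Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heller and Voineagu proved that the $k$th homotopy group of the space of reduced cycles of codimension $c$ on a real variety is zero for $k>c$. We show that this group is finite for all real varieties if and only if $k>c$ or $c\leq 1$. In every other bidegree, including the top one $k=c$, it is infinite for some smooth projective variety. As applications, complexification can kill infinitely many unramified cohomology classes in each degree at least three, and the obstruction group for Galois descent of codimension two cycles can be infinite. We also extend the vanishing theorem to Galois covers whose group has cyclic Sylow subgroups, and show that it fails for all other groups.
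\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a real quasi-projective variety $X$ of dimension $d$. The group $G=Gal(\C/\R)=\{1,\sigma\}$ acts on the topological group $\mcal{Z}_q(X_\C)$ of complex $q$-cycles, and the reduced cycles are the invariant cycles modulo norms,
\[
\mcal{R}_q(X)=\mcal{Z}_q(X_\C)^G/(1+\sigma)\mcal{Z}_q(X_\C).
\]
The $\Z/2$-vector spaces $\pi_k\mcal{R}_q(X)$ form Teh's reduced Lawson homology \cite{T1}. For $q=0$ they are the Borel--Moore homology groups of $X(\R)$. We index them by the codimension $c=d-q$ and write
\[
R^{c,k}(X)=\pi_k\mcal{R}_{d-c}(X).
\]

Teh's Harnack--Thom inequality \cite{T2} assumes two properties of these groups, vanishing in high degrees and finiteness. Heller and Voineagu \cite{HV1} established the first, which is the analogue of the Friedlander--Mazur conjecture: $R^{c,k}(X)=0$ for $k>c$. In \cite{HV2} they deduced that the top group $R^{c,c}(X)$ is a birational invariant of smooth projective varieties, and they recorded the second property as an open question. Our main theorem completes their result to a statement about all bidegrees. From codimension two on, the vanishing range is exactly the range of finiteness.

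\begin{theorem}\label{main}
Let $c,k\geq 0$.
\begin{enumerate}
\item If $k>c$, then $R^{c,k}(X)=0$ for every real variety $X$.
\item If $c\leq 1$, then $R^{c,k}(X)$ is finite for every real variety $X$.
\item If $c\geq 2$ and $k\leq c$, then $R^{c,k}(X)$ is infinite for some smooth, projective, geometrically connected real variety $X$.
\end{enumerate}
\end{theorem}

Part (1) is the theorem of \cite{HV1} and part (2) is easy. The content is part (3), and above all its case $k=c$, which has the following consequences.

\begin{corollary}\label{cor}
For every $n\geq 3$ there is a smooth projective real variety $X$ for which
\[
H^n_{nr}(X,\Z/2)\to H^n_{nr}(X_\C,\Z/2)
\]
has infinite kernel. There is a smooth projective real fivefold $X$ for which $CH^2(X)\to CH^2(X_\C)^G$ has infinite cokernel.
\end{corollary}

Our projective examples for $k=c$ have dimension $2^{c+1}+c-5$. Among quasi-projective varieties, the setting of \cite{HV1}, we can nearly prescribe the dimension as well.

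\begin{theorem}\label{dims}
Let $c\geq 2$. Suppose that $0\leq k<c$ and $d\geq c+1$, or that $k=c$ and $d\geq c+3$. Then $R^{c,k}(X)$ is infinite for some smooth real variety $X$ of dimension $d$.
\end{theorem}

The groups are finite when $d=c$, so the first bound is optimal. We have not decided whether $R^{c,c}(X)$ can be infinite for $c\geq 2$ and $d=c+1$ or $c+2$. These are the only triples $(c,k,d)$ left open.

Along the way we prove the vanishing theorem in greater generality. For an \'etale Galois cover $p:Y\to X$ let $r_q(Y/X)=z_q(X,\bullet)/p_*z_q(Y,\bullet)$, where $z_q(-,\bullet)$ is Bloch's cycle complex. For $X$ smooth and $Y=X_\C$ this complex computes reduced Lawson homology.

\begin{theorem}\label{covers}
The following are equivalent for a finite group $\Gamma$.
\begin{enumerate}
\item Every Sylow subgroup of $\Gamma$ is cyclic.
\item For every \'etale $\Gamma$-cover $Y\to X$ of real varieties and every $q$, we have $H_k(r_q(Y/X))=0$ for $k>\dim X-q$.
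\end{enumerate}
\end{theorem}

Complex varieties with infinite Chow groups modulo a prime were found by Schoen \cite{Sc2} and, for the prime $2$, by Totaro \cite{To}, building on Bloch--Esnault \cite{BE}. These arguments, like the degeneration method of \cite{Schr}, use a nontrivial valuation of $\C$. No such valuation is stable under $\sigma$, so they do not show that a cycle is not a norm. We construct instead infinitely many $\sigma$-invariant homomorphisms from a Chow group to $\Z/2$. They integrate a cycle over a sphere swept out by a vanishing cycle between two real degenerations. They are invariant because Griffiths transversality, in the family we use, is an elliptic system, so that the relevant Abel--Jacobi integrals cannot branch along a real wall. The cycles that they detect lie in fibers with complex multiplication, as in Schoen's \cite{Sc1}.

For $k=c$ we must prove that certain unramified symbols are nonzero. We view them as Hermitian Pfister forms and obstruct their hyperbolicity with the Newton class of degree $2^c-1$. This choice is suggested by the role of that class in the work of Rost and Voevodsky on the Milnor conjecture. The link between $H^3_{nr}$ and descent for $CH^2$ is known from Colliot-Th\'el\`ene--Kahn \cite{CK}.

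The paper is organized as follows. In Section \ref{sec:cov} we describe reduced cycles by Milnor $K$-theory and prove Theorem \ref{covers}. Section \ref{sec:herm} contains what we need about Hermitian bundles. The remaining results above are proved in Section \ref{sec:main}. The construction of the invariant homomorphisms is postponed to Section \ref{sec:fun}.

\medskip
\textit{Notation:} Varieties are reduced and quasi-projective. We write $N$ for norm maps, and $H^*(X)$ for the integral cohomology of $X(\C)$ modulo torsion. On $H^{2j}$ we let $\sigma$ act by $(-1)^j$ times pullback under conjugation, so that cycle classes and Chern classes are equivariant.

\section{Reduced Cycles of Galois Covers}\label{sec:cov}

\subsection{Cyclic covers}
Let $p:Y\to X$ be an \'etale $\Gamma$-cover. For a point $x\in X$ let $k_n(x)$ be the cokernel of the norm $K^M_n(Y_x)\to K^M_n(x)$. Write $X_{(j)}$ for the set of points of dimension $j$. The next result extends the collapse of the niveau spectral sequence in \cite[Section 4]{HV2}.

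\begin{proposition}\label{gersten}
If $\Gamma$ is cyclic, then $H_k(r_q(Y/X))$ is the homology at $j=q+k$ of the complex of residue maps
\[
\cdots\to\bigoplus_{x\in X_{(j)}}k_{j-q}(x)\to\bigoplus_{x\in X_{(j-1)}}k_{j-q-1}(x)\to\cdots .
\]
\end{proposition}
\begin{proof}
Let $g$ generate $\Gamma$. Each $z_q(Y,i)$ is a permutation module with invariants $z_q(X,i)$. Hence $r_q(Y/X)$ is quasi-isomorphic to the total complex of
\[
z_q(X,\bullet)\xrightarrow{p^*}z_q(Y,\bullet)\xrightarrow{1-g}z_q(Y,\bullet)\xrightarrow{p_*}z_q(X,\bullet),
\]
with columns in cohomological degrees $-3,\dots,0$. Localization \cite{Bl} gives a niveau spectral sequence. It suffices to show that, at a point $x$ and in weight $n$, the corresponding total complex $T$ of motivic complexes $\Z(n)$ has cohomology $k_n(x)$ in degree $n$ and no other.

The motivic cohomology of a field in weight $n$ ends with $K_n^M$ in degree $n$, which settles the degrees $\geq n$. The \'etale analogue of $T$ is acyclic, because $0\to\Z\to p_*\Z\to p_*\Z\to\Z\to 0$ is exact. By the Rost--Voevodsky theorem \cite{Voe}, the cone of the map from each column to its \'etale analogue has cohomology only in degrees $\geq n+2$. So $T[1]$ has cohomology only in degrees $\geq n-1$, as required.
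\end{proof}

\begin{proof}[Proof of Theorem \ref{covers}]
For cyclic $\Gamma$ the vanishing follows from Proposition \ref{gersten}. In general $r_q(Y/X)$ is killed by $|\Gamma|$. If $X'$ is the quotient of $Y$ by a Sylow $\ell$-subgroup, then pullback and pushforward give maps $r_q(Y/X)\to r_q(Y/X')\to r_q(Y/X)$ whose composite is multiplication by an integer prime to $\ell$. Thus (1) implies (2).

Suppose that (1) fails. Let $T$ be the norm one torus of a $\Gamma$-extension $L_0/F_0$ of finitely generated fields over $\R$. It is not retract rational \cite{EM,Sa}. So its generic point, over $F=F_0(T)$, does not lift to the quasi-trivial torus in a flasque resolution. By \cite{CS} this gives a nonzero element of $T(F)/R\cong\widehat H^{-1}(\Gamma,L^*)$, where $L=L_0F$.

Bloch's complex $P_\bullet=z^1(L,\bullet)$ is a resolution $\cdots\to P_2\to P_1\to L^*$ by permutation modules, and $P_\bullet^\Gamma$ resolves $F^*$. Put $B=\ker(P_1\to L^*)$. Then $\widehat H^0(\Gamma,P_2)\to\widehat H^0(\Gamma,B)$ is onto. Hence $H_2(\widehat H^0(\Gamma,P_\bullet))$ surjects onto
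\[
\ker\bigl(\widehat H^0(\Gamma,B)\to\widehat H^0(\Gamma,P_1)\bigr)=\widehat H^{-1}(\Gamma,L^*)\neq 0.
\]
This $H_2$ is the colimit of the groups $H_2(r_{\dim X-1}(Y/X))$ over shrinking models $Y\to X$ of $L/F$. So (2) fails.
\end{proof}

\subsection{The complexification}
From now on the cover is $X_\C\to X$, so that $k_n(F)=K^M_n(F)/NK^M_n(F\otimes_\R\C)$. These groups form a cycle module in the sense of \cite{Ro}. For smooth $X$ we have
\begin{equation}\label{comp}
\pi_k\mcal{R}_q(X)\cong H_k(r_q(X_\C/X)).
\end{equation}
Indeed, $\mcal{R}_q(X)$ is the total complex of $\mcal{Z}_q(X)/2\to\mcal{Z}_q(X_\C)/2\to\mcal{Z}_q(X)/2$, while $r_q(X_\C/X)$ is the total complex of the same diagram of Bloch complexes, and the two diagrams agree by duality and rigidity. See \cite[Sections 4--6]{HV1} and \cite[Section 2]{HV2}.

\begin{corollary}\label{basic}
Let $X$ be a smooth connected real variety.
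\begin{enumerate}
\item $R^{c,0}(X)=CH^c(X)/NCH^c(X_\C)$.
\item There is a map $R^{c,1}(X)\to CH^c(X_\C)/(1-\sigma)$ whose image contains every class $z$ with $Nz=0$ in $CH^c(X)$.
\item $R^{c,c}(X)$ is the group of elements of $k_c(\R(X))$ with zero residue along every divisor. It is isomorphic to the kernel of $H^{c+1}_{nr}(X,\Z/2)\to H^{c+1}_{nr}(X_\C,\Z/2)$.
\item $R^{c,k}(X)$ is a summand of each of $R^{c,k}(X\times\P^1)$, $R^{c+1,k}(X\times\P^1)$ and $R^{c+1,k+1}(X\times\mathbb{G}_m)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) and the first half of (3) follow from Proposition \ref{gersten}. By the Milnor conjecture and the exact sequence of a quadratic extension, multiplication by $(-1)$ identifies $k_c(F)$ with the kernel of $H^{c+1}(F,\Z/2)\to H^{c+1}(F\otimes\C,\Z/2)$, compatibly with residues. This gives the rest of (3). Part (4) holds for any cycle module, by homotopy invariance and localization.

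An element of $R^{c,1}(X)$ is represented by functions $g_j$ on subvarieties of codimension $c-1$ with $\sum\dv g_j=Nz$ for a cycle $z$ on $X_\C$. This cycle is unique modulo the image of $1-\sigma$. Changing the $g_j$ by a boundary or by norms does not change its class in $CH^c(X_\C)/(1-\sigma)$. This proves (2).
\end{proof}

\section{Hermitian Bundles}\label{sec:herm}

Let $U$ be a smooth real variety. For a vector bundle $V$ on $U_\C$ put $V^*=\sigma^*V^\vee$. A \textit{Hermitian bundle} on $U$ is such a $V$ with an isomorphism $\varphi:V\to V^*$ satisfying $\varphi^*=\varphi$. A Hermitian line bundle is the same as a line bundle with a trivialization of its norm. At the generic point it is a form $\langle g\rangle$, where $g\in\R(U)^*$ is well defined up to norms. We may choose $g$ to be a unit at any given point.

Let $s_n(V)\in CH^n(U_\C)$ be the Newton class, the sum of the $n$th powers of the Chern roots. It is additive, and $s_n(V^*)=-\sigma s_n(V)$ for odd $n$.

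\begin{proposition}\label{newton}
Let $U\to C^\circ$ be a smooth projective morphism with geometrically connected fibers to a smooth affine real curve. Let $f$ be a rational function on $C^\circ$ with $\dv f=P_1+\dots+P_l+2D$, where the $P_j$ are distinct real points, and let $i:F\to U$ be the union of the fibers over the $P_j$. Let $H$ be a Hermitian bundle on $U$ such that $\langle 1,-f\rangle\otimes H$ is hyperbolic at the generic point. Then for every odd $n$ there is $y\in CH^{n-1}(F_\C)$ such that
\begin{enumerate}
\item $i_*y\in(1-\sigma)CH^n(U_\C)+2CH^n(U_\C)$,
\item $[y]+\sigma[y]=n\,s_{n-1}(H|_F)$ in $H^{2n-2}(F)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The form $\langle1,-f\rangle\otimes H$ extends to a map $\varphi:V\to V^*$, where $V=H\oplus H(D)$, with cokernel isomorphic to $i_*(H|_F)$. A generic Lagrangian is a rational section of the Weil restriction of a Grassmann bundle, which is projective over $U$. So there are a birational projective morphism $\mu:U'\to U$ of smooth real varieties and an isotropic subbundle $M\subset\mu^*V$ of half the rank. Put $F'=\mu^{-1}F$. The form induces
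\[
\psi:\mu^*V/M\to M^*\qquad\text{and}\qquad\psi^*:M\to(\mu^*V/M)^*,
\]
and both are isomorphisms outside $F'$.

Choose a complete flag in the generic fiber of $\mu^*V/M$. After a further real modification, this flag and its image under $\psi$ extend to flags of subbundles. The graded pieces of $\psi$ are then inclusions of line bundles $M_j(-D_j)\to M_j$, with $D_j$ supported on $F'$. Define
\[
y'=\sum_j\sum_{e=0}^{n-1}c_1(M_j)^e\,c_1(M_j(-D_j))^{n-1-e}\cap[D_j]\in CH_*(F'_\C),\qquad y=\mu_*y'.
\]
The image of $y'$ in $CH^n(U'_\C)$ is $s_n(M^*)-s_n(\mu^*V/M)$. Hence
\[
i_*y=(1-\sigma)\mu_*s_n(M)-s_n(V).
\]
Since $Pic(C^\circ_\C)$ is divisible, $s_n(V)\equiv 2s_n(H)\equiv 0$ modulo $2$. This proves (1).

For (2), regard $\psi$, $\psi^*$ and $\mu^*\varphi$ as classes (target minus source) in the topological $K$-theory of $U'(\C)$ with supports in $F'(\C)$. They satisfy $[\mu^*\varphi]=[\psi]+[\psi^*]$. In rational cohomology with these supports we have $[y']=n!\ch_n[\psi]$. Dualizing exchanges source and target and $n$ is odd, so $\ch_n[\psi^*]=\sigma\ch_n[\psi]$. Pushing forward by $\mu$ gives $[y]+\sigma[y]=n!\ch_n[\varphi]$. The normal bundle of $F$ is trivial, so the Thom isomorphism identifies the right side with $n!\ch_{n-1}(H|_F)=n\,s_{n-1}(H|_F)$.
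\end{proof}

We also need Hermitian line bundles whose powers are not norms in cohomology. We obtain them by approximating the classifying space of the circle, in the manner of Godeaux--Serre and Ekedahl \cite{Ek}.

\begin{lemma}\label{W}
For each $r\geq1$ there are a smooth, projective, geometrically connected variety $W$ over $\Q$ of dimension $2r+1$, a Hermitian line bundle $L$ on $W_\R$, and a homogeneous class $\xi\in H^*(W)$ with $\sigma\xi=\pm\xi$ and $\int_Wc_1(L)^r\xi=1$.
\end{lemma}
\begin{proof}
Put $m=2r+1$ and let $\P'$ be the Weil restriction of $\P^m_{\Q(i)}$. Embed $\P^m$ by $\mcal{O}(2)$ and $\P'$ by $\mcal{O}(1,1)$ in disjoint linear subspaces of a projective space. Their join has dimension $3m+1$. The complement $V$ of $\P^m$ and $\P'$ in the join is the $\mathbb{G}_m$-torsor of $\mcal{O}(-2,1,1)$ over $\P^m\times\P'$. This bundle is the norm of $L=\mcal{O}(-1,1,0)$, so $L$ is Hermitian on $V$.

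A general linear section $W$ of the join of dimension $m$ lies in $V$. By the Lefschetz theorem for smooth quasi-projective varieties \cite[II.1.2]{GM}, $V$ and $W$ have the same cohomology in degrees $<m$. The Gysin sequence shows that $H^{2r}(W)$ has the basis $e^{r-j}c_1(L)^j$, $0\leq j\leq r$, where $e$ is the hyperplane class of $\P^m$. These are eigenvectors of $\sigma$. Take $\xi$ in the Poincar\'e dual basis.
\end{proof}

\section{The Finiteness Theorem}\label{sec:main}

\subsection{An elliptic surface}
Let $\mcal{E}\to\P^1$ be the minimal smooth projective model of the Legendre family $E_t:v^2=x(x-1)(x-t)$, and put $E=E_{1/2}$. For $0<t<1$ we have $E_t(\C)=\C/(\Z+i\theta(t)\Z)$ with the usual conjugation, where $\theta:(0,1)\to(0,\infty)$ is a homeomorphism and $\theta(1/2)=1$. In particular $G$ acts trivially on $H^1(E)/2$. Over the strip $\Omega=\{0<\operatorname{Re}t<1\}$ we identify $\mcal{E}(\C)$ with $\Omega\times E(\C)$ as a family of real tori. This identification commutes with conjugation.

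Fix real numbers $0<\alpha_0<1$ and $r_0>0$ which are algebraically independent over $\Q$. Let $C\to\P^1$ be the double cover
\begin{equation}\label{curve}
u^2=((t-\alpha)^2+r^2)(t^2+1)
\end{equation}
with $(\alpha,r)=(\alpha_0,r_0)$. Then $Z=C\times_{\P^1}\mcal{E}$ is a smooth projective real surface. Write $Z^\circ\to C^\circ$ for the part over $t\neq0,1,\infty$. For $0<m<1$ let $P_m\in C(\R)$ be the point with $t=m$ and $u>0$, and let $i_m$ denote the inclusion of a fiber over $P_m$.

The following theorem is proved in Section \ref{sec:fun}.

\begin{theorem}\label{fun}
Let $Y$ be a smooth, projective, geometrically connected variety over $\Q$, let $n\geq2$, and put $\Lambda=H^1(E)\otimes H^{2n-3}(Y)$. For all $a\in(0,\alpha_0)$ outside a countable set there is a $G$-equivariant homomorphism
\[
\phi_a:CH^n((Z^\circ\times Y)_\C)\to\Lambda/2
\]
with the following property. If $m\in(0,\alpha_0)$ is algebraic and $y\in CH^{n-1}((E_m\times Y)_\C)$, then $\phi_a(i_{m*}y)$ is the K\"unneth component $[y]_\Lambda$ for $m>a$, and is zero for $m<a$.
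\end{theorem}

Let $\mcal{M}$ be the infinite set of $m\in(0,\alpha_0)$ with $\theta(m)=2l/l'$ for positive integers $l,l'$ with $l'$ odd. Multiplication by $l'$ is a real isogeny $\psi_m:E_m\to E$, so $m$ is algebraic. Pulling back the Poincar\'e bundle of $E\times E$ by $\psi_m\times 1$ and by $i\psi_m\times1$ gives line bundles $\lambda_m$ and $\lambda'_m$ on $(E_m\times E)_\C$. The first is real and the second satisfies $\sigma\lambda'_m=-\lambda'_m$. On homology $\psi_m$ is the diagonal matrix with entries $l'$ and $2l$. Hence both classes are nonzero in $(H^1(E)\otimes H^1(E))/2$, and
\begin{equation}\label{chi}
[\lambda_m]\equiv\chi_1\otimes\chi_2\pmod 2
\end{equation}
for nonzero $\chi_1,\chi_2\in H^1(E)/2$ which do not depend on $m$.

\begin{proposition}\label{low}
The groups $R^{2,0}(Z\times E)$ and $R^{2,1}(Z\times E)$ are infinite.
\end{proposition}
\begin{proof}
Apply Theorem \ref{fun} with $Y=E$ and $n=2$. The maps $\phi_a$ are then $G$-invariant. If $J\subset\mcal{M}$ is finite and nonempty and $a$ is just below its largest element, then $\phi_a(\sum_{m\in J}i_{m*}\lambda_m)\neq0$. So the classes $i_{m*}\lambda_m$ are linearly independent in $CH^2((Z\times E)_\C)/(2,1-\sigma)$. The same holds for the classes $i_{m*}\lambda'_m$. The former are real and the latter have norm zero. Now use Corollary \ref{basic}(1) and (2).
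\end{proof}

\subsection{The top degree}

\begin{theorem}\label{top}
For every $c\geq2$ there is a smooth, projective, geometrically connected real variety $X$ of dimension $2^{c+1}+c-5$ such that $R^{c,c}(X)$ is infinite.
\end{theorem}
\begin{proof}
We proceed in four steps.

\textit{Step 1: a quaternion algebra.} The square roots of $x$, $x-1$ and $x-t$ define \'etale double covers of the smooth part of $\mcal{E}$. They split over the zero section, and on each fiber they give the three nonzero classes of $H^1/2$. So $\chi_1$ and $\chi_2$ lift to classes in $H^1_{et}(Z^\circ,\Z/2)$ and $H^1_{et}(E,\Z/2)$ which vanish at the origins. Let $A$ be the cyclic Azumaya algebra $(\chi_1,\chi_2)$ of degree two on $Z^\circ\times E$.

Let $m\in\mcal{M}$. The classes $\chi_1\chi_2$ and $c_1(\lambda_m)$ in $H^2_{et}(E_m\times E,\Z/2)$ vanish on both axes, and they agree over $\C$ by (\ref{chi}). Over $\C$ the summand of the cohomology which vanishes on both axes is zero in degrees below two. By the Hochschild--Serre spectral sequence the two classes therefore agree over $\R$. Hence $A$ restricts to $\mcal{E}nd(V_m)$ for a rank two bundle $V_m$ on the real surface $E_m\times E$.

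The class of $A$ in $H^2_{et}(Z^\circ\times E,\mu_2)$ restricts to $c_1(V_m)$. It has the same Brauer class as $\chi_1\chi_2$, so they differ by the class of a line bundle on $Z^\circ\times E$. On the fibers that line bundle has no component in $H^1\otimes H^1$, since $E_t$ is not isogenous to $E$ for most $t$. Choose $\xi_1\in H^1(E)\otimes H^1(E)$ whose product with $\chi_1\otimes\chi_2$ is odd. Then
\begin{equation}\label{odd}
\int_{E_m\times E}c_1(V_m)\,\xi_1\equiv1\pmod2 .
\end{equation}

\textit{Step 2: the variety.} Let $T$ be the Severi--Brauer scheme of $A$. Let $Q\to Z^\circ\times E$ be the relative Weil restriction of $T_\C$, so that $Q_\C$ is the fiber product of two copies of $T_\C$ exchanged by $\sigma$. Let $\mcal{I}'$ and $\mcal{I}''$ be the two tautological ideals of $A$ on $Q_\C$. The line bundle $L_1=\mcal{H}om_A(\mcal{I}',\mcal{I}'')$ is Hermitian, a section $\varphi$ having norm $\sigma(\varphi)\circ\varphi$.

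On the fiber $Q_m$ over $P_m$, for $m\in\mcal{M}$, we have $L_1=\mcal{O}(1)\otimes\sigma^*\mcal{O}(-1)$, where $\mcal{O}(1)$ comes from the first copy of $\P(V_m)$. A rational section of the form $s\otimes\sigma(s)^{-1}$ has norm $1$. So $L_1$ is the form $\langle1\rangle$ at the generic point of $Q_m$.

For $2\leq j\leq c-1$ let $(W_j,L_j,\xi_j)$ be given by Lemma \ref{W} with $r=2^j$. Put
\[
W=W_2\times\dots\times W_{c-1},\qquad Y=E\times W,\qquad U=Q\times W\xrightarrow{\ \pi\ }Z^\circ\times Y.
\]
Let $X$ be a smooth projective compactification of $U$ which maps to $C$. Since $U\to C^\circ$ is proper, $X\setminus U$ lies over $C\setminus C^\circ$. The dimension of $X$ is $5+\sum_{j=2}^{c-1}(2^{j+1}+1)=2^{c+1}+c-5$.

\textit{Step 3: the symbols.} Let $\Phi\subset\R(C)^*$ be the group of functions which have odd order only at points $P_m$ with $m\in\mcal{M}$, and which are squares in the completions at the points of $C\setminus C^\circ$. Let $J(f)\subset\mcal{M}$ be the set of $m$ for which the order at $P_m$ is odd. The group $Pic(C)/2$ and the square class groups of these completions are finite. So the homomorphism $J:\Phi\to\bigoplus_{\mcal{M}}\Z/2$ has finite cokernel, and hence infinite image.

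Write $\langle g_j\rangle$ for the generic fiber of $L_j$. For $f\in\Phi$ put
\[
x_f=\{g_1,\dots,g_{c-1},f\}\in k_c(\R(X)).
\]
By the projection formula, $x_f$ does not depend on the choice of the $g_j$. Along a divisor in $X\setminus U$ its residue is zero, because $f$ is a square in the completion. Along a divisor in $U$ we choose the $g_j$ to be units, and the residue is the order of $f$ times $\{g_1,\dots,g_{c-1}\}$. The order is even unless the divisor is a fiber $Q_m\times W$, and there $g_1$ is a norm by Step 2. So $x_f\in R^{c,c}(X)$ by Corollary \ref{basic}(3). Since $f\mapsto x_f$ is a homomorphism, it remains to show that $x_f\neq0$ whenever $J(f)$ is nonempty.

\textit{Step 4: nonvanishing.} Suppose that $x_f=0$. Then $\{-1,g_1,\dots,g_{c-1},f\}$ is zero in $K^M_{c+1}/2$, and its Pfister form is hyperbolic by the Arason--Pfister theorem. That form is the trace form of the generic fiber of $\langle1,-f\rangle\otimes H$, where
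\[
H=\bigotimes_{j=1}^{c-1}\bigl(\langle1\rangle\perp\langle-1\rangle\otimes L_j\bigr).
\]
By Jacobson's theorem this Hermitian form is hyperbolic as well; see \cite{Scha} for both results. Apply Proposition \ref{newton} with $n=2^c-1$. We obtain a cycle $y=\sum_{m\in J(f)}y_m$ with $y_m$ on $(Q_m\times W)_\C$.

Put $l_j=c_1(L_j)$ and $\xi=\xi_1\xi_2\cdots\xi_{c-1}$, and define
\[
\Psi_a:CH^n(U_\C)\to\Z/2,\qquad\Psi_a(z)=\int_{E\times Y}\phi_a\bigl(\pi_*(l_1z)\bigr)\,\xi ,
\]
where $\phi_a$ is given by Theorem \ref{fun} in codimension $n-1$. Both $l_1$ and $\xi$ are $G$-invariant modulo $2$, so $\Psi_a$ is $G$-invariant. By Proposition \ref{newton}(1) we get $\Psi_a(i_*y)=0$.

We now compute this number fiber by fiber, modulo $2$. The terms with $m<a$ vanish. Let $m>a$, and write $l_1=h-\sigma h$ on $Q_m$, with $h=c_1(\mcal{O}(1))$. Theorem \ref{fun} and Proposition \ref{newton}(2) give
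\[
\Psi_a(i_{m*}y_m)\equiv\int[y_m](h-\sigma h)\,\xi\equiv\int([y_m]+\sigma[y_m])\,h\,\xi\equiv\int s_{n-1}(H)\,h\,\xi ,
\]
the integrals being over $Q_m\times W$. Since $n-1=2+4+\dots+2^{c-1}$, we have
\[
s_{n-1}(H)=\sum_{I}\Bigl(\sum_{j\in I}l_j\Bigr)^{n-1}\equiv\sum_I\prod_{e=1}^{c-1}\sum_{j\in I}l_j^{2^e}\equiv\sum_{\tau}\prod_{e=1}^{c-1}l_{\tau(e)}^{2^e}.
\]
Here $I$ runs over the subsets and $\tau$ over the permutations of $\{1,\dots,c-1\}$; a map $\tau$ which is not onto occurs for an even number of sets $I$. Comparing degrees on each $W_j$ shows that only the identity permutation contributes to the integral. Its contribution is
\[
\int_{Q_m}l_1^2\,h\,\xi_1\equiv\int_{Q_m}\bigl(h^3+h(\sigma h)^2\bigr)\xi_1\equiv\int_{E_m\times E}c_1(V_m)\,\xi_1\equiv1
\]
by (\ref{odd}). The term $h^3\xi_1$ is zero because it comes from the threefold $\P(V_m)$.

Thus $\Psi_a(i_*y)$ is the parity of the number of $m\in J(f)$ with $m>a$. If $J(f)$ is nonempty, we get a contradiction by taking $a$ just below its largest element.
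\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
By the localization sequence \cite{T1} and induction on the dimension, it is enough to prove (1) and (2) for smooth $X$. Then (1) follows from (\ref{comp}) and Proposition \ref{gersten}. In weights $0$ and $1$, the mod $2$ motivic cohomology of $X$ and of $X_\C$ injects into \'etale cohomology, and so is finite in each degree. The three-term complex after (\ref{comp}) now gives (2).

Part (3) holds for $(c,k)=(2,0)$ and $(2,1)$ by Proposition \ref{low}, and for $c=k\geq2$ by Theorem \ref{top}. By Corollary \ref{basic}(4), products with $\P^1$ raise $c$ and keep $k$ fixed. This gives all the other cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dims}]
We have examples for $(c,k,d)=(2,0,3)$, $(2,1,3)$ and $(2,2,5)$. By Corollary \ref{basic}(4) we may add $(0,0,1)$, $(1,0,1)$ or $(1,1,1)$ to any triple. Every triple in the statement arises in this way.
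\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first claim is Theorem \ref{top} with $c=n-1$, together with Corollary \ref{basic}(3). Let $X$ be the fivefold obtained for $c=2$, and put $M=CH^2(X_\C)$. The exact sequence $H^3_{et}(X,\Z/2)\to H^3_{nr}(X,\Z/2)\to CH^2(X)/2$ of \cite{BO} shows that $CH^2(X)/2\to M/2$ has infinite kernel. The $2$-torsion subgroups of $CH^2(X)$ and $M$ are finite \cite{MS}. Hence $CH^2(X)\to M^G$ has finite kernel. So does $M^G/2\to M/2$, because $1-\sigma$ embeds $M/M^G$ in $M$. Therefore the cokernel of $CH^2(X)\to M^G$ cannot be finite.
\end{proof}

\section{Invariant Homomorphisms on Chow Groups}\label{sec:fun}

This section proves Theorem \ref{fun}. Let $p=\dim Y+2-n$ be the dimension of the cycles. Throughout, $\zeta$ denotes an element of $F^pH^{2p-1}(Y(\C),\C)$.

Call $t\in(0,1)$ \textit{general} if it is transcendental and no nonzero $\ell\in\Lambda$ satisfies
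\[
\int_{E_t\times Y}\ell\wedge\frac{dx}{v}\wedge\zeta=0\quad\text{for all }\zeta .
\]
Since $F^p$ and its conjugate span $H^{2p-1}$, each nonzero $\ell$ contracts with some $\zeta$ to a nonzero class in $H^1(E,\C)$. That class is proportional to $dx/v$ for at most one $t$. So all but countably many $t$ are general. If $t$ is general, then $[y]_\Lambda=0$ for every algebraic $p$-cycle $y$ on $(E_t\times Y)_\C$, because $\frac{dx}{v}\wedge\zeta$ lies in $F^{p+1}$.

\subsection{Integration over spheres}
We now let $(\alpha,r)$ vary in (\ref{curve}), and put $t_1=\alpha+ir$ and $t_2=\alpha-ir$. Fix a general $b\in(\alpha_0,1)$. For general $a\in(0,\alpha_0)$ consider the parabola
\[
r=r_0\frac{(\alpha-a)(b-\alpha)}{(\alpha_0-a)(b-\alpha_0)} .
\]
A point with $r>0$ other than $(\alpha_0,r_0)$ lies on at most one of these parabolas. Excluding countably many $a$, we may assume that the real arc $a<\alpha<b$ contains no point of $\Qbar^2$. Let $B$ be the complex parabola, with coordinate $\alpha$, minus the finitely many points where $t_1$ or $t_2$ lies in $\{0,1,\pm i\}$. It contains $[a,b]$.

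Let $K=\Qbar(\alpha_0,r_0)$, with algebraic closure $\Kb\subset\C$. A class $z\in CH^n((Z\times Y)_{\Kb})$ is defined over a finite Galois extension $K'/K$ which is stable under conjugation. Let $S$ be the normalization of $\A^2_{\Qbar}$ in $K'$. The inclusion $K'\subset\C$ is a point $s_0\in S(\C)$ over $(\alpha_0,r_0)$, and conjugation acts on $S(\C)$ fixing $s_0$. Let $B'$ be the normalization of the component through $s_0$ of the preimage of $B$. It is a Galois cover of $B$ whose group is a subgroup of $Gal(K'/K)$.

Let $\mcal{C}\to B'$ be the minimal resolution of the family (\ref{curve}) over $B'$. Its singular fibers lie over $a$ and $b$, where the curve acquires a node at $t=a$ or $t=b$. At such a point of $B'$, with ramification index $e$, we resolve a singularity of type $A_{2e-1}$, and the fiber becomes a cycle of $2e$ smooth rational curves. The variety $\mcal{X}=(\mcal{C}\times_{\P^1}\mcal{E})\times Y$ is smooth. The generic point of $B'$ maps to that of $S$, so $z$ gives a class on the generic fiber of $\mcal{X}\to B'$. Extend it to $\bar z\in CH^n(\mcal{X})$.

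Over $t^{-1}\Omega\subset\mcal{C}$ the space $\mcal{X}$ is a product with $E\times Y$. For a $2$-cycle $\Sigma$ in $t^{-1}\Omega$, write $\int_\Sigma\bar z\in\Lambda$ for the component in $\Lambda$ of the slant product of $[\bar z]$ with $\Sigma$. If $\Sigma$ is an exceptional curve, the slant product is an algebraic class on $E_a\times Y$ or $E_b\times Y$. As $a$ and $b$ are general,
\begin{equation}\label{exc}
\int_\Sigma\bar z=0\quad\text{for every exceptional curve }\Sigma.
\end{equation}

Let $\gamma$ be a path from $a$ to $b$ along the real axis, which avoids each interior branch point of $B'\to B$ by a small half circle above or below it. Lift $\gamma$ to $B'$ through $s_0$. In each fiber over the interior of $\gamma$, the preimage of the segment $[t_1,t_2]$ is a circle $\delta$. We orient it once and for all at $\alpha_0$. Near either end, $\delta$ is parallel to the vanishing cycles $\delta_1,\dots,\delta_{2e}$ of the nodes. Close up the cylinder swept out by $\delta$ with the thimble of one node at each end. This gives a sphere $\Sigma_\gamma$ in $t^{-1}\Omega$, a matching sphere in the language of Lefschetz fibrations. Define
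\[
\phi_\gamma(z)=\int_{\Sigma_\gamma}\bar z\in\Lambda .
\]

Another choice of nodes changes $\Sigma_\gamma$ by exceptional curves, which is harmless by (\ref{exc}). Another choice of $\bar z$ adds cycles supported in fibers. A smooth fiber can be avoided by moving the path. The sphere meets a singular fiber in at most one node, so a cycle on a component of that fiber contributes a multiple of an algebraic class on $E_a\times Y$ or $E_b\times Y$, which has no component in $\Lambda$. Finally, a sphere for a larger field $K'$ maps to a sphere for the smaller one. Thus $\phi_\gamma(z)$ is well defined and additive in $z$. The essential point is the following.

\begin{proposition}\label{path}
The element $\phi_\gamma(z)$ does not depend on the side on which $\gamma$ passes each branch point.
\end{proposition}

\subsection{Normal functions}
Suppose in this subsection that $z$ is homologically trivial with integer coefficients. On the open subset of $S(\C)$ where $S$ and the family are smooth, $z$ defines a normal function. We use three standard properties, for which see \cite[Chapters 7 and 8]{Voi}. Its local lifts $\nu$ are holomorphic sections of $(F^{p+1}H^{2p+1})^\vee$. They satisfy $d\langle\nu,\omega\rangle=\langle\nu,\nabla\omega\rangle$ for sections $\omega$ of $F^{p+2}$. They form a torsor under the integral local system, whose class is the one induced by the cycle class on the total space.

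The forms
\[
\omega_0=\frac{dt}{u}\wedge\frac{dx}{v},\qquad\omega_1=t\,\omega_0
\]
are holomorphic on the surfaces of our family. Indeed, the only pole of $dt\wedge dx/v$ on $\mcal{E}$ is a simple one along the fiber $t=\infty$, where $t/u$ vanishes. With $\partial_j=\partial/\partial t_j$ we have
\[
\nabla_{\partial_j}(\omega_1-t_j\omega_0)=-\tfrac12\omega_0\qquad(j=1,2).
\]
Away from the fibers over $t_1$ and $t_2$ this follows by differentiating $(t-t_j)/u$. So the two sides differ by a multiple of the fiber class. That multiple is zero, because both sides are orthogonal to the zero section. Since $\omega_0\wedge\zeta$ and $\omega_1\wedge\zeta$ lie in $F^{p+2}$, the functions $I_0=\langle\nu,\omega_0\wedge\zeta\rangle$ and $I_1=\langle\nu,\omega_1\wedge\zeta\rangle$ satisfy
\begin{equation}\label{pde}
\partial_jI_1-t_j\,\partial_jI_0=\tfrac12I_0\qquad(j=1,2).
\end{equation}

\begin{lemma}\label{elliptic}
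Let $s\in S(\C)$ lie over the open real arc, and let $g\in Gal(K'/K)$ fix $s$. Then $g^*I_0=I_0$ near $s$.
\end{lemma}
\begin{proof}
We may assume that $g\neq1$. The point $s$ is not defined over $\Qbar$. So it is a smooth point of $S$, and a generic point of a curve over $\Qbar$ which $g$ fixes pointwise. Let $h=0$ be the reduced equation of the image of this curve in $\A^2_{\Qbar}$. Near $s$ the cover has the form $h=\epsilon^d$ for a local coordinate $\epsilon$.

The functions $J_0=I_0-g^*I_0$ and $J_1=I_1-g^*I_1$ satisfy (\ref{pde}) and vanish on $\epsilon=0$. If they are not both zero, write $(J_0,J_1)=\epsilon^l(w_0,w_1)$, where $l\geq1$ and $(w_0,w_1)$ is not identically zero on $\epsilon=0$. The terms of order $l-d$ in (\ref{pde}) give
\[
\partial_jh\cdot(w_1-t_jw_0)=0\quad\text{on }\epsilon=0\qquad(j=1,2).
\]
If $\partial_1h$ or $\partial_2h$ vanished on the curve, then $t_2$ or $t_1$ would be a constant in $\Qbar$ there. But $t_2=\bar t_1$ at the image of $s$, so this image would lie in $\Qbar^2$, which we have excluded. Hence $w_1=t_1w_0=t_2w_0$ on $\epsilon=0$. Since $t_1\neq t_2$, both $w_0$ and $w_1$ vanish there, a contradiction.
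\end{proof}

\begin{lemma}\label{ends}
Continue a lift $\nu$ along the lifted path. There are $\ell_a,\ell_b\in\Lambda$ with $\phi_\gamma(z)=\ell_b-\ell_a$ and with the following property. The variation of $I_0$ along a small loop in $B'$ around the end over $a$ tends, as the loop shrinks, to
\[
\pm\frac{4\pi i\,e}{\sqrt{a^2+1}}\int_{E_a\times Y}\ell_a\wedge\frac{dx}{v}\wedge\zeta ,
\]
where the sign depends only on conventions. The same holds at $b$.
\end{lemma}
\begin{proof}
Choose Milnor balls in $\mcal{C}$ around the nodes at both ends, containing their thimbles. The preimage in $\mcal{X}$ of such a ball is its product with $E\times Y$. It retracts onto a subspace of a smooth fiber, so $[\bar z]$ is zero on it. We may therefore represent $[\bar z]$ by an integral cocycle $\vartheta$ which vanishes on all these preimages.

On a smooth fiber, the cochains $\eta$ with $d\eta=\vartheta$, taken modulo coboundaries and torsion, form a torsor under $H^{2n-1}$. By the third property above we may identify this family of torsors, up to sign, with that of the lifts $\nu$. So $\nu$ gives a primitive $\eta$ of $\vartheta$ over the interior of the path. Near the end over $a$, it restricts to a cocycle on each $\delta_j\times E\times Y$. Integrating this cocycle over $\delta_j$ gives a class $\ell_j\in H^{2n-2}(E\times Y)$.

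Two consecutive thimbles and the annulus between them form a cycle homologous to an exceptional curve. By Stokes' formula and (\ref{exc}), all the $\ell_j$ have the same component $\ell_a$ in $\Lambda$. Define $\ell_b$ in the same way. Stokes' formula on the cylinder gives $\phi_\gamma(z)=\ell_b-\ell_a$, for the appropriate sign convention.

Over a small disc around the end, the family is trivial outside the balls, and there $\eta$ extends as a primitive over the whole disc. Inside the balls $\eta$ is a cocycle, and the monodromy is the Dehn twist along $\delta_j$ times the identity of $E\times Y$. By the Picard--Lefschetz formula, going around the end changes $\eta$ by $\pm\sum_j[\delta_j]\times\ell_j$, where $[\delta_j]$ is the Poincar\'e dual class. Only the components in $\Lambda$ pair with $\omega_0\wedge\zeta$. So $I_0$ changes by
\[
\pm2e\int_{\delta\times E\times Y}\ell_a\wedge\omega_0\wedge\zeta .
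\]
As we approach the end, $\delta$ shrinks to the node at $t=a$, and $\int_\delta dt/u$ tends to $\pm2\pi i/\sqrt{a^2+1}$. This gives the formula.
\end{proof}

\subsection{Independence of the path}

\begin{proof}[Proof of Proposition \ref{path}]
It is enough to compare paths $\gamma$ and $\gamma'$ which differ at one branch point, say between $a$ and $\alpha_0$. Their lifts turn around the same point $\beta\in B'$. The fiber over $\beta$ is smooth, so we may deform both lifts to pass through $\beta$. They then agree from $\beta$ to the end over $b$. Their remaining parts differ by an element $g$ of the Galois group which fixes $\beta$. Thus $\Sigma_\gamma-\Sigma_{\gamma'}=\Theta-g\Theta$, where $\Theta$ is the disc lying over the remaining part of $\gamma$.

Let $d$ be the order of $g$. The sum of the $d$ translates of $\Theta-g\Theta$ is zero, so $\phi_\gamma$ and $\phi_{\gamma'}$ agree on $\sum_j(g^j)^*z$. As $\Lambda$ is torsion free, we may replace $z$ by $dz-\sum_j(g^j)^*z$. This class is homologically trivial, because $g$ acts trivially on the fiber over $\beta$.

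Choose a lift $\nu$ near $\beta$ and continue it along both paths. They give the same $\ell_b$. By Lemma \ref{elliptic} we have $g^*I_0=I_0$ near $\beta$, for every $\zeta$. So $g$ identifies the continuations of $I_0$ to the two ends over $a$, and these have the same variation. Since $a$ is general, Lemma \ref{ends} shows that the two paths give the same $\ell_a$. Hence $\phi_\gamma(z)=\phi_{\gamma'}(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fun}]
By Proposition \ref{path} we have a homomorphism $\phi:CH^n((Z\times Y)_{\Kb})\to\Lambda$. The spheres avoid $t=0,1,\infty$, so $\phi$ factors through the Chow group of $Z^\circ\times Y$. Conjugation takes $\gamma$ to the path $\bar\gamma$ with the opposite half circles. At $\alpha_0$ it acts on $\delta$ by a reflection, fixing the two real points over $t=\alpha_0$. So it takes $\Sigma_\gamma$ to $-\Sigma_{\bar\gamma}$. With our sign convention for $\sigma$ on $H^{2n}$ and $H^{2n-2}$, this says that $\phi_\gamma(\sigma z)=\sigma\phi_{\bar\gamma}(z)$. Hence $\phi$ is equivariant.

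Let $m\in(0,\alpha_0)$ be algebraic, and let $y$ be a cycle on $E_m\times Y$ defined over $\Qbar$. For $z=i_{m*}y$ we may take $K'=K(u(P_m))$. Then $B'\to B$ is unramified along $[a,b]$, and $\gamma$ is the real segment. The point $P_m$ extends to a section $\widetilde P_m$ of $\mcal{C}$, and we may take $\bar z=\widetilde P_m\times y$. So $\phi(z)=(\Sigma_\gamma\cdot\widetilde P_m)[y]_\Lambda$. The circle $\delta$ lies over the line $\operatorname{Re}t=\alpha$. Therefore $\Sigma_\gamma$ misses $\widetilde P_m$ if $m<a$. If $m>a$, they meet in exactly one point, at $\alpha=m$. The intersection is transverse, since $t$ is a local diffeomorphism on $\Sigma_\gamma$ at that point.

Chow groups modulo $2$ do not change under extensions of algebraically closed fields of characteristic zero \cite{Le}. So $\phi$ modulo $2$ defines the required map $\phi_a$ over $\C$, and the formula holds for all complex cycles $y$.
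\end{proof}

\end{document}
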